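\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm (\roman*)}}

\newcommand{\I}{\mathsf{I}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Univ}{\mathrm{Univ}}

\begin{document}
\title[Ideal limit points of generic orbits]{Ideal limit points of generic orbits:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Let $T$ be a continuous homomorphism of a completely metrizable group with a dense set of null orbits, and let $\I$ be an analytic $P$-ideal on $\omega$. Leonetti proved that the set of points whose orbit has a prescribed $\I$-limit point is either empty or comeager. We give a proof of a few lines, which uses neither the Banach--Mazur game nor submeasures. It applies to every analytic ideal and every first countable group.

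The same argument gives the analogue for $\I$-cluster points, the equivalence between $\I$-universality and $\I$-recurrence for these systems, and the characterization of upper frequent hypercyclicity for operators with a dense set of uniformly recurrent vectors.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,T)$ be a dynamical system, so that $T$ is a continuous selfmap of a nonempty topological space $X$, and let $\I$ be an ideal of subsets of the nonnegative integers $\omega$. Given $\eta\in X$, we are interested in the size of
$$
L(\eta):=\left\{y\in X: \lim\nolimits_{n\in A}T^ny=\eta \text{ for some }A\subseteq\omega\text{ with }A\notin\I\right\}.
$$
Leonetti proved in \cite[Theorem 5.7]{Leo} that $L(\eta)$ is empty or comeager if $X$ is a completely metrizable group, $T$ is a homomorphism with a dense set of null orbits, and $\I$ is an analytic $P$-ideal. The purpose of this note is to give a simpler proof of this theorem. Along the way we obtain the three results announced in the abstract of \cite{Leo}, with the following improvements:
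\begin{enumerate}
\item The dichotomy for $L(\eta)$ holds in every first countable group and for every analytic ideal (see Theorem \ref{thm:main}). So does its analogue for $\I$-cluster points, which is proved in \cite{Leo} for $F_\sigma$ $P$-ideals (see Theorem \ref{thm:cluster}).
\item If the group is Baire and second countable, then $\I$-universality, $\I$-recurrence, and the density of the $\I$-cluster points of orbits are equivalent. Neither the $P$-property nor any translation invariance of the analytic ideal $\I$ is needed (see Theorem \ref{thm:equiv}).
\item A Banach space operator with a dense set of uniformly recurrent vectors is upper frequently hypercyclic exactly when some dense orbit tends to $0$ along a set of positive upper density (see Corollary \ref{cor:banach}). The ``if'' part holds for every analytic ideal (see Theorem \ref{thm:unif}).
\end{enumerate}

The proof in \cite{Leo}, which is the only one we are aware of, represents $\I$ by a submeasure through Solecki's theorem \cite{Sol} and uses a criterion from \cite{BL} to recognize $\I$-limit points. It then builds a winning strategy in the Banach--Mazur game, choosing at each move a new point, a new finite set of times, and a new ball. Here, instead, the finite sets of times are chosen once, before any point of $X$ is considered. If one orbit tends to $\eta$ along $A\notin\I$, then a dense set of orbits tend to $\eta$ along the \emph{same} set $A$. Inside $A$ we fix finite blocks such that any infinitely many of them have union outside $\I$. Being close to $\eta$ throughout some late block is an open and dense condition, and this ends the proof.

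The ingredients are known. The blocks come from the characterization of meager ideals by Jalali-Naini \cite{JN} and Talagrand \cite{Tal}, which has been applied to generic subsequences and generic sequences in \cite{BGL, Leo2}. The density of $L(\eta)$ is observed in \cite[Proposition 5.12]{Leo}. Passing from a dense set of orbits to a dense $G_\delta$-set is a familiar step in linear dynamics when the size of the return sets is measured by a density, see \cite{BR, BBMP, BGE} and \cite[Section 4]{GM}. Our contribution is to combine them as in Proposition \ref{prop:key}, after which nothing has to be measured or constructed in $X$.

\subsection{Preliminaries on ideals}
An \emph{ideal} is a family $\I\subseteq\mathcal P(\omega)$ which is closed under subsets and finite unions, contains the family $\mathrm{Fin}$ of finite sets, and does not contain $\omega$. We put $\I^+:=\mathcal P(\omega)\setminus\I$. Terms such as \emph{analytic}, $F_\sigma$, or \emph{meager} refer to the topology of the Cantor space $\{0,1\}^\omega$. The ideals $\Z$ and $\mathsf B$ of sets with zero upper asymptotic density and zero upper Banach density are Borel, hence analytic.

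Submeasures appear only in the comparisons with \cite{Leo} and in Corollary \ref{cor:banach}, whose statement involves one. An \emph{lscsm} is here a monotone subadditive map $\varphi:\mathcal P(\omega)\to[0,\infty)$ with $\varphi(\emptyset)=0$ and $\varphi(S)=\sup_n\varphi(S\cap[0,n))$ for all $S$. We write
$$
\|S\|_\varphi:=\inf\nolimits_n\varphi(S\setminus[0,n))
\quad\text{ and }\quad
\Exh(\varphi):=\{S\subseteq\omega:\|S\|_\varphi=0\},
$$
and we always assume $\|\omega\|_\varphi>0$. Then $\Exh(\varphi)$ is an $F_{\sigma\delta}$ ideal, and the ideals of this form are exactly the analytic $P$-ideals \cite[Theorem 3.1]{Sol}.

\subsection{Limit points, cluster points, universality, and recurrence}
For $x\in X$ and $U\subseteq X$, set $\orb(x,T):=(T^nx:n\in\omega)$ and
$$
N(x,U):=\{n\in\omega:T^nx\in U\}.
$$
We use the terminology of \cite{Leo}.

\begin{defi}
A point $\eta\in X$ is an \emph{$\I$-limit point} of $\orb(x,T)$ if $x\in L(\eta)$. It is an \emph{$\I$-cluster point} of $\orb(x,T)$ if $N(x,U)\in\I^+$ for every neighborhood $U$ of $\eta$.
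\end{defi}

\begin{defi}
A point $x$ is \emph{$\I$-universal} if all points of $X$ are $\I$-cluster points of its orbit, and \emph{$\I$-recurrent} if $x$ itself is one. The map $T$ is \emph{$\I$-universal} if the set $\Univ_T(\I)$ of $\I$-universal points is nonempty, and \emph{$\I$-recurrent} if the $\I$-recurrent points are dense. Using limit points in place of cluster points defines \emph{$\I$-strong universality} and \emph{$\I$-strong recurrence}.
\end{defi}

The prefix is dropped when $\I=\mathrm{Fin}$. For linear operators one says \emph{hypercyclic} instead of universal, and \emph{upper frequently hypercyclic} instead of $\Z$-universal. Finally, $x$ is \emph{uniformly recurrent} if for each neighborhood $V$ of $x$ there is $g\in\omega$ such that $N(x,V)$ meets $[n,n+g]$ for all $n\in\omega$.

\subsection{Plan}
Section \ref{sec:blocks} provides the blocks. Section \ref{sec:return} contains the proof of the main theorem, and Section \ref{sec:applications} the applications. No result of \cite{Leo} is used in any proof.

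\subsection{Notations}
We write $A\subseteq^\star B$ if $A\setminus B$ is finite. Thus $\lim_{n\in A}T^nx=\eta$ means that $A\subseteq^\star N(x,U)$ for every neighborhood $U$ of $\eta$. A set is \emph{comeager} if it contains a countable intersection of dense open sets. Topological groups are written additively, but need not be Abelian or Hausdorff.

\section{Analytic ideals and finite blocks}\label{sec:blocks}

The next lemma is the theorem of Jalali-Naini and Talagrand \cite{JN, Tal}, applied to the restriction of $\I$ to a positive set. We include its standard proof, so that the only fact about analytic sets on which we rely is that they have the Baire property \cite[Theorem 21.6]{Kec}.

\begin{lem}\label{lem:blocks}
Let $\I$ be an analytic ideal and fix $A\in\I^+$. Then there are finite sets $F_k\subseteq A\setminus[0,k)$, for $k\in\omega$, such that $\bigcup_{k\in K}F_k\in\I^+$ for every infinite $K\subseteq\omega$.
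\end{lem}
\begin{proof}
The set $\mathsf J:=\I\cap\mathcal P(A)$ has the Baire property in $\mathcal P(A)$. If it were not meager, it would be comeager in a cylinder, hence in $\mathcal P(A)$, because it is invariant under finite modifications. Since $S\mapsto A\setminus S$ is a homeomorphism, some $S$ and $A\setminus S$ would both be in $\I$, contradicting $A\in\I^+$. Therefore $\mathsf J\subseteq\bigcup_k\mathsf C_k$ for some increasing sequence of nowhere dense sets $\mathsf C_k\subseteq\mathcal P(A)$.

Put $n_0:=0$. Given $n_k$, the sets obtained by modifying members of $\mathsf C_k$ inside $A\cap[0,n_k)$ form a nowhere dense family, which must miss some cylinder. Hence there are $n_{k+1}>n_k$ and $F_k\subseteq A\cap[n_k,n_{k+1})$ such that $S\notin\mathsf C_k$ whenever $S\cap[n_k,n_{k+1})=F_k$. If $K$ is infinite, then $\bigcup_{k\in K}F_k$ lies outside infinitely many $\mathsf C_k$, hence outside all of them.
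\end{proof}

\begin{rmk}\label{rmk:exh}
If $\I=\Exh(\varphi)$ is given, as in the proof in \cite{Leo}, then Lemma \ref{lem:blocks} is immediate: take any finite $F_k\subseteq A\setminus[0,k)$ with $\varphi(F_k)>\|A\|_\varphi/2$.
\end{rmk}

\section{Return sets of generic points}\label{sec:return}

The following observation holds in every dynamical system.

\begin{prop}\label{prop:key}
Let $(X,T)$ be a dynamical system, $\I$ an analytic ideal, and $U_0\supseteq U_1\supseteq\cdots$ open subsets of $X$. Suppose that there are $A\in\I^+$ and a dense set $E\subseteq X$ such that $A\subseteq^\star N(z,U_m)$ for all $z\in E$ and $m\in\omega$.

Then, for a comeager set of points $y\in X$, there is $B\in\I^+$ such that $B\subseteq^\star N(y,U_m)$ for all $m\in\omega$.
\end{prop}
\begin{proof}
Take $(F_k)$ as in Lemma \ref{lem:blocks}. For each $m\in\omega$, the set
$$
G_m:=\{y\in X: F_k\subseteq N(y,U_m)\text{ for some }k\ge m\}
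$$
is open, since each $F_k$ is finite. It contains $E$, since $F_k\subseteq A\setminus[0,k)$, so it is dense. Given $y\in\bigcap_mG_m$, pick $k_m\ge m$ with $F_{k_m}\subseteq N(y,U_m)$ for each $m$. Then $B:=\bigcup_mF_{k_m}$ belongs to $\I^+$, and $B\setminus N(y,U_m)$ is contained in the finite set $\bigcup_{j<m}F_{k_j}$.
\end{proof}

We can now prove the main theorem. For completely metrizable groups and analytic $P$-ideals, it is \cite[Theorem 5.7]{Leo}.

\begin{thm}\label{thm:main}
Let $T$ be a continuous homomorphism of a first countable group $X$, and let $\I$ be an analytic ideal. Assume that $\lim_nT^nz=0$ for all $z$ in a dense set $D\subseteq X$. Then, for each $\eta\in X$, the set
$$
L(\eta)=\{y\in X:\eta\text{ is an }\I\text{-limit point of }\orb(y,T)\}
$$
is either empty or comeager.
\end{thm}
\begin{proof}
Suppose that $\lim_{n\in A}T^nx=\eta$ for some $x\in X$ and $A\in\I^+$. Then $T^n(x+z)=T^nx+T^nz$ tends to $\eta$ along $A$ for every $z\in D$. Apply Proposition \ref{prop:key} to the dense set $E:=x+D$ and a decreasing open local base $(U_m)$ at $\eta$.
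\end{proof}

The case where $X$ is a Fr\'echet space and $\I=\Z$ is \cite[Corollary 5.8]{Leo}.

\begin{rmk}
The quantitative refinement in \cite[Remark 5.9]{Leo} follows too. Suppose that $\I=\Exh(\varphi)$ and $\kappa:=\inf_m\|N(x,U_m)\|_\varphi>0$. Choose finite sets $F_k\subseteq N(x,U_k)\setminus[0,k)$ with $\varphi(F_k)>(1-2^{-k})\kappa$. The orbit of $x$ tends to $\eta$ along $A:=\bigcup_kF_k$. Running the proof with these blocks shows that a comeager set of orbits tend to $\eta$ along some $B$ with $\|B\|_\varphi\ge\kappa$.
\end{rmk}

\begin{rmk}
Analyticity was used only to know that $\I\cap\mathcal P(A)$ has the Baire property for every $A\in\I^+$. Some hypothesis of this kind is necessary. Indeed, let $T$ be the backward shift on $(\mathbb Z/2\mathbb Z)^\omega$, where the finitely supported sequences are dense and have null orbits. Then $0\in L(0)$, and every $y\in L(0)$ satisfies $\{n:y_n=0\}\in\I^+$. Hence $L(0)$ is neither empty nor comeager if $\I$ is not meager.
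\end{rmk}

\begin{rmk}
If $X$ is Hausdorff and $\I\in\{\Z,\mathsf B\}$, then $L(\eta)\neq\emptyset$ exactly when $\eta$ is periodic; cf.\ \cite[Theorem 4.18]{Leo} and \cite[Remark 4.8]{GM}. Indeed, a periodic $\eta$ belongs to $L(\eta)$. Conversely, let $\lim_{n\in A}T^nx=\eta$ with $A\in\I^+$. The gaps of $A$ do not tend to infinity, so there is $h\ge1$ such that $n,n+h\in A$ for infinitely many $n$. Taking limits along these $n$ gives $T^h\eta=\eta$.
\end{rmk}

\section{Applications}\label{sec:applications}

Throughout this section, $T$ is a continuous homomorphism of a topological group $X$ and $\I$ is an analytic ideal. We first specialize Proposition \ref{prop:key} to a single open set.

\begin{lem}\label{lem:open}
Let $A\subseteq\omega$ be such that $\lim_{n\in A}T^nz=0$ for all $z$ in a dense set $D\subseteq X$. Fix an open set $U$ and a point $u\in U$. Suppose that for each neighborhood $V$ of $u$ there is $x\in X$ with $A\cap N(x,V)\in\I^+$. Then $\{y\in X:N(y,U)\in\I^+\}$ is comeager.
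\end{lem}
\begin{proof}
Choose neighborhoods $V$ of $u$ and $W$ of $0$ with $V+W\subseteq U$, and then $x$ with $A':=A\cap N(x,V)\in\I^+$. For $z\in D$ we have $A'\subseteq^\star N(z,W)$, hence $A'\subseteq^\star N(x+z,U)$. Apply Proposition \ref{prop:key} to $A'$, with $E:=x+D$ and $U_m:=U$ for all $m$.
\end{proof}

\subsection{Null orbits}
The next result extends \cite[Corollary 5.11]{Leo} from $F_\sigma$ $P$-ideals to all analytic ideals.

\begin{thm}\label{thm:cluster}
Under the hypotheses of Theorem \ref{thm:main}, for each $\eta\in X$, the set
$$
\{y\in X:\eta\text{ is an }\I\text{-cluster point of }\orb(y,T)\}
$$
is either empty or comeager.
\end{thm}
\begin{proof}
If the set is nonempty, then Lemma \ref{lem:open} applies, with $A=\omega$ and $u=\eta$, to each member $U$ of a countable open local base at $\eta$. Intersect the resulting comeager sets.
\end{proof}

Replacing the local base by a base, we obtain a common generalization of Theorems 5.4, 5.13, and 5.14 and Corollary 5.5 of \cite{Leo}.

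\begin{thm}\label{thm:equiv}
Suppose that $X$ is Baire and second countable, and that $\lim_nT^nz=0$ for all $z$ in a dense set. Then the following are equivalent\textup{:}
\begin{enumerate}
\item\label{e1} $\Univ_T(\I)$ is comeager\textup{;}
\item\label{e2} $T$ is $\I$-universal\textup{;}
\item\label{e3} $T$ is $\I$-recurrent\textup{;}
\item\label{e4} every nonempty open set contains an $\I$-cluster point of some orbit.
\end{enumerate}
If $\I$ is $F_\sigma$, one can add\textup{:}
\begin{enumerate}
\setcounter{enumi}{4}
\item $T$ is $\I$-strong universal\textup{;}
\item $T$ is $\I$-strong recurrent.
\end{enumerate}
\end{thm}
\begin{proof}
Comeager sets are dense and $\I$-universal points are $\I$-recurrent, so \ref{e1} implies \ref{e2} and \ref{e3}. Each of these implies \ref{e4} by definition. If \ref{e4} holds, apply Lemma \ref{lem:open} with $A=\omega$ to each nonempty member $U$ of a countable base, taking for $u$ an $\I$-cluster point of some orbit. The intersection of the resulting comeager sets is $\Univ_T(\I)$, which gives \ref{e1}.

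If $\I$ is $F_\sigma$, then $\I$-cluster points and $\I$-limit points coincide in first countable spaces \cite[Theorem 2.3]{BL}. We recall the argument for the nontrivial inclusion. Write $\I=\bigcup_m\mathsf C_m$ with each $\mathsf C_m$ closed, and let $(U_m)$ be a decreasing local base at an $\I$-cluster point of $\orb(y,T)$. Set $n_0:=0$. Once $B\cap[0,n_m)$ is defined, its union $S$ with $N(y,U_m)\setminus[0,n_m)$ is in $\I^+$. So there is $n_{m+1}>n_m$ such that no member of $\mathsf C_m$ agrees with $S$ on $[0,n_{m+1})$. Let $B$ agree with $S$ there. In the end $B\in\I^+$ and $B\subseteq^\star N(y,U_m)$ for all $m$.
\end{proof}

\subsection{Uniformly recurrent points}
Lemma \ref{lem:open} asks for convergence to $0$ only along $A$, so the set $D$ can be a single dense orbit. The pigeonhole step below comes from \cite[Claim 5.24]{GMM} and \cite[Lemma 5.18]{Leo}. We move the recurrent point instead of the set $A$, and thus need no translation invariance.

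\begin{thm}\label{thm:unif}
Suppose that $X$ is second countable and that the uniformly recurrent points are dense. If $0$ is an $\I$-limit point of the orbit of a universal point, then $\Univ_T(\I)$ is comeager.
\end{thm}
\begin{proof}
Let $x$ be universal and let $\lim_{n\in A}T^nx=0$ with $A\in\I^+$. The set $D:=\{T^jx:j\in\omega\}$ is dense, and $T^n(T^jx)=T^j(T^nx)$ tends to $0$ along $A$ for each $j$.

Fix a nonempty open set $U$ and a uniformly recurrent point $u\in U$. For each neighborhood $V$ of $u$ there is $g$ such that $\omega=\bigcup_{h\le g}N(T^hu,V)$, hence $A\cap N(T^hu,V)\in\I^+$ for some $h$. By Lemma \ref{lem:open}, the set $\{y:N(y,U)\in\I^+\}$ is comeager. It remains to let $U$ run through a countable base.
\end{proof}

Finally, we recover \cite[Corollary 5.21]{Leo}, which extends \cite[Theorem 5.23]{GMM}. Let $X$ be a Banach space, let $U_m$ be the open ball with center $0$ and radius $2^{-m}$, and put
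$$
c_\varphi(T,0):=\inf\nolimits_m\sup\{\|N(x,U_m)\|_\varphi:x\text{ is hypercyclic}\}.
$$

\begin{cor}\label{cor:banach}
Let $T$ be a bounded linear operator on a Banach space $X$ with a dense set of uniformly recurrent vectors. Let $\I=\Exh(\varphi)$, where $\varphi$ is an lscsm and $\|\cdot\|_\varphi$ is translation invariant. Then the following are equivalent\textup{:}
\begin{enumerate}
\item\label{b1} $T$ is $\I$-hypercyclic\textup{;}
\item\label{b2} $T$ is hypercyclic and $c_\varphi(T,0)>0$\textup{;}
\item\label{b3} $T$ is hypercyclic and $L(0)$ is comeager\textup{;}
\item\label{b4} $L(0)$ contains a hypercyclic vector.
\end{enumerate}
\end{cor}
\begin{proof}
\ref{b1} $\implies$ \ref{b2}. If $x$ is $\I$-hypercyclic, then $2^{-m}x$ is hypercyclic and $N(2^{-m}x,U_m)=N(x,U_0)$ for all $m$. Hence $c_\varphi(T,0)\ge\|N(x,U_0)\|_\varphi>0$.

\ref{b2} $\implies$ \ref{b3}. We argue as in \cite[Proposition 4.7]{GM}. Fix $0<\kappa<c_\varphi(T,0)$ and, for each $m$, a hypercyclic $x_m$ with $\|N(x_m,U_m)\|_\varphi>\kappa$. The set
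$$
G_m:=\{y\in X:\varphi(F)>\kappa\text{ for some finite }F\subseteq N(y,U_m)\setminus[0,m)\}
$$
is open. By translation invariance it contains the orbit of $x_m$, so it is dense. If $y\in\bigcap_mG_m$, with witnesses $F_m$, then $B:=\bigcup_mF_m$ satisfies $\|B\|_\varphi\ge\kappa$ and $B\subseteq^\star N(y,U_m)$ for all $m$. Thus $y\in L(0)$.

\ref{b3} $\implies$ \ref{b4}. The hypercyclic vectors of a hypercyclic operator form a dense $G_\delta$-set, by Birkhoff's theorem \cite[Theorem 1.16]{GEP}.

\ref{b4} $\implies$ \ref{b1}. The space $X$ is separable and Baire, so Theorem \ref{thm:unif} applies.
\end{proof}

For $\varphi(S):=\sup_{n\ge1}|S\cap[0,n)|/n$, the quantity $\|S\|_\varphi$ is the upper asymptotic density of $S$. In this case, \ref{b1} $\Longleftrightarrow$ \ref{b4} is the characterization of upper frequent hypercyclicity stated in the Introduction.

\end{document}
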